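\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\def\la{\langle}
\def\ra{\rangle}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\E{\mathbb E}
\def\Cov{\mathop{\rm Cov}}

\begin{center}
\subsection*{Distinguishing single-ion from exchange anisotropy in thin
ferromagnetic Heisenberg films by exact bounds on the static susceptibilities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

{\bf Abstract.}
We derive exact bounds which relate the hard axis susceptibility of a uniaxial
ferromagnetic Heisenberg film with spin $S\geq1$ to its easy axis magnetization
in a bias field $B$. They hold at all temperatures and do not contain the
exchange coupling. For the single-ion anisotropy the Callen-Callen curve is an
upper bound, apart from an explicit term of the order of the anisotropy divided
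by $B$. For the exchange anisotropy we obtain lower bounds. In a square lattice
monolayer the upper and lower bounds exclude each other at every temperature
and for every anisotropy strength if $B$ is large enough; for weak anisotropy
$e^{B/T}>(2S+9)/(2S-1)$ suffices. For multilayers with arbitrary ferromagnetic
couplings the susceptibilities fix the mean strengths of both anisotropies
separately. Static measurements therefore {\em can} identify the kind of
anisotropy.
\vspace{1cm}

{\bf PACS.} 75.10.Jm Quantized spin models - 75.30.Gw Magnetic anisotropy -
75.70.Ak Magnetic properties of monolayers and thin films

\newpage
\subsection*{1. Introduction}

Fr\"obrich and Kuntz \cite{FK03} have calculated easy and hard axes
magnetizations and susceptibilities of Heisenberg films, of the kind measured
by Jensen et al. \cite{JKWO03}, with a single-ion and with an exchange
anisotropy. Their decoupled Green's functions gave very similar curves in the
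two cases. They concluded that their results suggest no experiment which tells
the anisotropies apart, and kept this view in their review \cite{FK06}.

Other work has separated the anisotropies by neutron spectroscopy \cite{Fur11},
or through approximate laws for the effective anisotropy as a function of the
reduced magnetization $m$. For the single-ion term one uses the Callen-Callen
curve, which is the relation between quadrupole moment and magnetization of a
free spin and behaves as $m^3$ near saturation \cite{CS65,CC66}. For the
exchange term mean field theory gives $m^2$ \cite{CC65,SKS03}. Closest to our
subject is the work of Evans et al. \cite{ERJA20}. Using a Green's function
decoupling and Monte Carlo calculations for classical spins on cubic lattices,
they found that correlations raise the latter exponent to about $2.28$.
Correlations thus bring the two laws closer together, and in a film they are
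particularly strong. Since none of these laws comes with an error bound, they
do not settle the question of Ref. \cite{FK03}.

In the present paper we settle it by inequalities which are exact for quantum
spins and for a finite anisotropy. We show that the Callen-Callen law and the
$m^2$ law are upper bounds, with explicit corrections. The deviations from both
laws obey a sum rule whose right-hand side can be read off the easy axis
magnetization curve. We also give explicit conditions under which a film with
exchange anisotropy must violate the single-ion bound.

Our method uses the contraction of zero-free polynomials introduced by Asano
and by Suzuki and Fisher \cite{ASF}, in the half-plane form developed by
Borcea, Br\"and\'en and Liggett \cite{BBL09}; see Ref. \cite{Wei26} for recent
extensions. The idea of combining such polynomials with `pins', which force a
spin to point up at a given imaginary time, is taken from the recent proof of
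spontaneous magnetization in three and more dimensions \cite{OAI26}. Here the
pins are generated by the anisotropy, and we control them by a Dobrushin-type
coupling of birth and death processes \cite{DSS}.

Section 2 defines the model and derives the inequalities for a general lattice.
Section 3 applies them to monolayers and multilayers, and Section 4 collects
the conclusions and the limitations.

\subsection*{2. The model and the exact formalism}

We consider $\cN$ spins $S\geq1$ with the Hamiltonian
\begin{equation}
\cH=-\sum_{<kl>}\big(J_{kl}\,{\bf S}_k\cdot{\bf S}_l+D_{kl}S_k^zS_l^z\big)
-\sum_kK_k(S_k^z)^2-B\sum_kS_k^z ,
\label{H}
\end{equation}
where each pair is counted once. The couplings $J_{kl},D_{kl},K_k\geq0$ are
otherwise arbitrary, and $\beta=1/T$. The easy axis is $z$, and $x$ is a hard
axis. As in Ref. \cite{FK03} the dipole-dipole interaction is left out. The
lattice is finite, but no constant below depends on its size, so that the
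bounds pass to the infinite film.

We write $M_k=Sm_k=\la S_k^z\ra$, and $M=Sm$ for the lattice average. The
susceptibilities per site are $\chi_{zz}=\partial M/\partial B$ and the
response $\chi_{xx}$ to a small additional field along $x$. The measurable
anisotropy field is
\begin{equation}
B_A=M/\chi_{xx}-B .
\label{BA}
\end{equation}
We also need the correlations, normalized to unity at saturation,
\begin{equation}
\kappa_{kk}=\frac{\la(S_k^z)^2-(S_k^x)^2\ra}{S(S-\frac12)},\qquad
\kappa_{kl}=\frac{\la S_k^zS_l^z-S_k^xS_l^x\ra}{S^2}\quad(k\neq l),
\end{equation}
and the anisotropy strengths
\begin{equation}
\Delta_k=(2S-1)K_k+S\sum_lD_{kl},\qquad \Delta=\max_k\Delta_k .
\end{equation}
Unless stated otherwise we assume $B>3\Delta$, and we abbreviate
\begin{equation}
\begin{gathered}
b=B-\Delta,\qquad \theta=\tanh\frac{\beta b}{2},\qquad
n_b=\frac1{e^{\beta b}-1},\\
\eta=\frac{\Delta}{B-3\Delta},\qquad c_S=\frac{6S}{2S-1},\qquad
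\epsilon=2c_S\,\eta\,(1-\theta).
\end{gathered}
\label{abbr}
\end{equation}
Finally, $\cS^\alpha=\sum_kS_k^\alpha$ and
$\la A;A'\ra=\la AA'\ra-\la A\ra\la A'\ra$.

\subsubsection*{2.1 The hard axis susceptibility}

For Hermitian operators the static response
$(A,A')=\cN^{-1}\int_0^\beta dt\,\la e^{t\cH}Ae^{-t\cH}A'\ra$ is a scalar
product, and $\chi_{xx}=(\cS^x,\cS^x)$. The equation of motion reads
$i[\cH,\cS^y]=-B\cS^x-\tau$, with
\[
\tau=\sum_k\Big(K_k(S_k^zS_k^x+S_k^xS_k^z)+\sum_lD_{kl}S_k^xS_l^z\Big).
\]
Integration over $t$ gives $(B\cS^x+\tau,A)=-i\la[A,\cS^y]\ra/\cN$. Taking
$A=\cS^x$ and $A=\tau$ one finds
\begin{equation}
(\tau,\cS^x)=\chi_{xx}B_A,\qquad (\tau,\tau)=\cK-B\chi_{xx}B_A,
\label{ward}
\end{equation}
where
\begin{equation}
\cK=\frac S\cN\sum_k\Big((2S-1)K_k\kappa_{kk}+S\sum_lD_{kl}\kappa_{kl}\Big).
\label{K}
\end{equation}
The Schwarz inequality gives $(\tau,\tau)\geq\chi_{xx}B_A^2$, which is
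Bogoliubov's argument. There is also an upper bound. In the $S^z$ basis
$e^{-t\cH}$ and $\cS^x$ have non-negative matrix elements. A matrix element of
$\tau$ which changes $S_k^z$ from $\nu_k$ to $\nu_k'=\nu_k\pm1$ equals that of
$\cS^x$ times $K_k(\nu_k+\nu_k')+\sum_lD_{kl}\nu_l$. This factor is at most
$\Delta$ in modulus, so that $(\tau,\tau)\leq\Delta^2\chi_{xx}$. With
(\ref{BA}) and (\ref{ward}) we obtain
\begin{equation}
0\leq\cK-MB_A\leq\chi_{xx}(\Delta^2-B_A^2).
\label{twoside}
\end{equation}
In particular $|B_A|\leq\Delta$ and $\chi_{xx}\leq S/b$. It remains to bound
the correlations in $\cK$.

\subsubsection*{2.2 The Callen-Callen curve}

Let $C_S(m)$ be the value of $\kappa_{kk}$ for a free spin with the weight
$e^{xS^z}$, where $x$ is chosen such that $\la S^z\ra=Sm$. For example,
$C_1(m)=2-\sqrt{4-3m^2}$. In this subsection all averages refer to the free
spin, for which
\[
\la S^-S^+\ra=\frac{2M}{e^x-1},\qquad \la(S^x)^2\ra=\frac M2\coth\frac x2,
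\qquad S-M\leq\frac1{e^x-1}.
\]
With $L=2S+1$ the partition function is
$\prod_{j=1}^{2S}2[\cosh(x/2)-\cos(j\pi/L)]$. Differentiating it twice one gets
\begin{equation}
m=\frac1{2S}\sum_jy_j,\quad C_S=\frac{\sum_{i\neq j}y_iy_j}{2S(2S-1)},\quad
y_j=\frac{\sinh(x/2)}{\cosh(x/2)-\cos(j\pi/L)} .
\label{y}
\end{equation}
The $y_j$ are distinct, so that $C_S(m)<m^2$ for $0<m<1$. At $x=0$ the variance
of $(S^z)^2$ is $v=S(S+1)(2S-1)(2S+3)/45$. Expansion to order $x^2$ therefore
yields
\begin{equation}
\lim_{m\to0}\frac{C_S(m)}{m^2}=\rho_S=\frac{3(2S+3)}{10(S+1)}\leq\frac34 .
\label{rhoS}
\end{equation}

We need a bound on the curvature of $C_S$. The variance of $S^z$ is
$V=dM/dx=V_1-V_L$, where $V_j=j^2/[4\sinh^2(jx/2)]$. From
$\partial_x^2\ln V_j=2V_j$ and $\partial_x\ln(V_1/V_L)=2M$ it follows that
\[
V\,\frac{d^2V}{dM^2}=\partial_x^2\ln V=2(V_1+V_L)-\frac{4V_1V_LM^2}{V^2}.
\]
Each $y_j$ obeys $dy_j/dx\leq y_j\sqrt{V_1}$, because this is equivalent to
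$[\cosh(x/2)-1][1+\cos(j\pi/L)]\geq0$. Hence $V\leq M\sqrt{V_1}$, and the
right-hand side above is at most $2V$. Thus $\la(S^z)^2\ra=M^2+V$ has a second
derivative of at most $4$ with respect to $M$, which means
\begin{equation}
C_S''(m)\leq2c_S .
\label{curv}
\end{equation}
For any state with axial symmetry one has, with $\hat n=S-S_k^z$,
\begin{equation}
\kappa_{kk}=1-3(1-m_k)+\frac{3\la\hat n(\hat n-1)\ra}{S(2S-1)} .
\label{kn}
\end{equation}
For the free spin the last term is $O(e^{-2x})$. Therefore $C_S(1)=1$ and
$C_S'(1)=3$, and (\ref{curv}) gives
\begin{equation}
C_S(m)\leq1-3(1-m)+c_S(1-m)^2 .
\label{Cup}
\end{equation}

\subsubsection*{2.3 The anisotropy as a gas of pins}

We write ${\bf S}_k=\sum_{a\in k}{\bf s}_a$ as a sum of $2S$ spins one half,
with Pauli matrices $\sigma_a^\alpha=2s_a^\alpha$. Let $\cP$ project on the
states which are symmetric at every site, and let $u_a=\frac12+s_a^z$ project
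on spin up. Since $\sum_{a\in k}u_a=S+S_k^z$, the Hamiltonian is, up to a
constant,
\begin{equation}
\cH=\cH_0-\sum_{a<a'}\lambda_{aa'}u_au_{a'},\quad
\cH_0=-\sum_{<kl>}J_{kl}{\bf S}_k\cdot{\bf S}_l-\sum_k(B-\Delta_k)S_k^z .
\end{equation}
Here $\lambda_{aa'}=2K_k$ for $a,a'\in k$, and $\lambda_{aa'}=D_{kl}$ for
$a\in k$, $a'\in l$. Thus $\sum_{a'}\lambda_{aa'}\leq2\Delta$. The exchange in
$\cH_0$ is isotropic, and all its fields are at least $b$.

A pin at the point $p=(a,t)$ is an insertion of $u_a$ at the imaginary time
$t$. For a finite set $\omega$ of pins let $W_\omega$ be the time-ordered
product of these insertions and the evolution with $\cH_0$ from $0$ to $\beta$,
multiplied by $\cP$ on both sides. By $\la\ldots\ra_\omega$ we mean the trace
with further time-ordered insertions, divided by ${\rm Tr}\,W_\omega>0$. All
factors of $W_\omega$ conserve $\cS^z$ and have non-negative matrix elements.

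The Dyson series in $\lambda$ converges and has positive terms. It defines a
probability distribution of sets $\omega$ of pairs $e=(a,a',t)$ of simultaneous
pins, with a density proportional to
${\rm Tr}\,W_\omega\prod_{e\in\omega}\lambda_e$. Denoting its average by $\E$,
we have for every observable $A$ of the spins ${\bf S}_k$, inserted at time
zero,
\begin{equation}
\la A\ra=\E\,\la A\ra_\omega .
\label{mix}
\end{equation}

We first keep $\omega$ fixed, and allow unpaired pins. Let
$\mu_p=\la\sigma_p^z\ra_\omega$ and
\[
G_\omega(p,p')=\la s_p^xs_{p'}^x\ra_\omega=\la s_p^ys_{p'}^y\ra_\omega
=\tfrac14\la s_p^+s_{p'}^-+s_p^-s_{p'}^+\ra_\omega\geq0 .
\]
Measure the time cyclically from $p$, and consider
$f_\pm(t)=\la\cS^\mp(t)\,s_p^\pm\ra_\omega$. The operators $\cS^\mp$ commute
with $\cP$ and with the isotropic exchange. Between the pins we therefore have
$\dot f_+\geq bf_+$ and $\dot f_-\leq-bf_-$. At a pin $f_+$ can only jump
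upwards and $f_-$ only downwards, because $[\cS^\mp,u_a]=\pm s_a^\mp$. The
commutator at $p$ gives $f_+(\beta)-f_+(0)=f_-(0)-f_-(\beta)=\mu_p$. Hence
\begin{equation}
f_+(t)\leq\mu_pn_be^{bt},\qquad f_-(t)\leq\mu_pn_be^{b(\beta-t)},
\label{f}
\end{equation}
and
\begin{equation}
\sum_{a'}G_\omega\big(p,(a',t)\big)\leq\frac{\mu_p}{4\theta},\qquad
\int_0^\beta\!dt\sum_{a'}G_\omega\big(p,(a',t)\big)\leq\frac{\mu_p}{2b}.
\label{Gsum}
\end{equation}
At $t=0$ the first sum contains the term $1/4$, so that $\theta\leq\mu_p\leq1$.
We shall also use $\mu_p\leq(1+\mu_p)/2=\la u_p\ra_\omega$.

\subsubsection*{2.4 Two inequalities for fixed pins}

A polynomial is called stable if it vanishes identically, or has no zero with
all variables in the open upper half-plane. Stability is preserved by
multiplication, by equating variables, by differentiation, by giving a variable
a real value, and by limits at bounded degree \cite{Wag11}. To an operator $A$
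on the spins one half we assign, in the basis (up, down), the polynomial
\[
\Phi_A(z,w)=\Big[\bigotimes_a(1,z_a)\Big]A\Big[\bigotimes_a(w_a,1)^T\Big].
\]
The contraction $g_0+g_1z+g_2w+g_3zw\to g_1+g_2$ preserves stability, since it
amounts to equating $z$ and $w$, differentiating, and putting $z=0$. Applied to
$z_a,w_a$ in $\Phi_A$ it performs the trace over the spin $a$. Applied to all
pairs $w_a,z_a'$ in $\Phi_A(z,w)\Phi_{A'}(z',w')$ it produces $\Phi_{AA'}$.
The operators with a stable $\Phi$ are thus closed under products, partial
traces and limits. They include the following.

(i) A diagonal one-spin matrix with entries $d_1,d_2\geq0$. Its polynomial is
$d_1w+d_2z$.

(ii) The operator $1+tP_{aa'}$, where $t\geq0$ and $P_{aa'}$ exchanges two
spins. Here
\[
4\Phi=(1+t)(z+z'+w+w')^2-(z-z'+w-w')^2-t(z-z'-w+w')^2 .
\]
This quadratic form has one positive square, and it is positive on vectors with
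positive components. At a zero ${\bf x}+i{\bf y}$ with such a ${\bf y}$ one
would have $\Phi({\bf x})=\Phi({\bf y})>0$, with ${\bf x}$ and ${\bf y}$
orthogonal with respect to the form. This would require two positive squares.

(iii) The matrix $1+\xi(\pm\sigma^z+i\sigma^y)$, with $\xi$ as a further
variable. Here
\[
\Phi=(1\pm w)(1\mp z)\Big[\xi-\frac1{z\mp1}-\frac1{w\pm1}\Big],
\]
and the square bracket has a positive imaginary part.

By the Trotter formula $e^{-t\cH_0}$ is a limit of products of (i) and (ii).
So is $\cP=\lim_{t\to\infty}\exp[t\sum(P_{aa'}-1)]$, where the sum runs over
the pairs within the sites. A pin is of type (i). Consequently $W_\omega$ has a
stable polynomial, also with insertions of type (iii).

We insert $1+\xi A$ and $1+\xi'A'$, with $A=\sigma_p^z+i\sigma_p^y$ and
$A'=\pm\sigma_{p'}^z+i\sigma_{p'}^y$, and take the trace. The real polynomial
$1+\xi\la A\ra_\omega+\xi'\la A'\ra_\omega+\xi\xi'\la AA'\ra_\omega$ is then
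stable. Its zero $\xi'(\xi)$ has an imaginary part with the sign of
$\la A;A'\ra_\omega\,{\rm Im}\,\xi$, so that $\la A;A'\ra_\omega\leq0$. Terms
with a single $\sigma^y$ vanish because $\cS^z$ is conserved. The two signs
together give the first inequality,
\begin{equation}
|\la u_p;u_{p'}\ra_\omega|=|\la s_p^z;s_{p'}^z\ra_\omega|\leq G_\omega(p,p').
\label{long}
\end{equation}

Next we trace $W_\omega$ over all sites but $k$. After normalization the result
is a diagonal matrix for the spin $S$, with probabilities $\pi_n$ for
$S_k^z=S-n$. Putting all $z_a=z$ and all $w_a=1$, we see that
$\sum_n\binom{2S}{n}\pi_nz^n$ has only real zeros, none of them positive. The
sequence $\pi_n$ therefore has no internal zeros, and
$\pi_n^2\geq\pi_{n-1}\pi_{n+1}$ by Newton's inequalities.

Let $\pi_n^0\propto e^{-xn}$ be the free spin distribution with the same mean.
Since $\ln(\pi_n/\pi_n^0)$ is concave, the $n$ with $\pi_n\geq\pi_n^0$ form an
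interval $[n_1,n_2]$. Hence $(\pi_n-\pi_n^0)(n-n_1)(n-n_2)\leq0$ for all $n$,
and summation gives $\sum n^2\pi_n\leq\sum n^2\pi_n^0$. This is the second
inequality. Marking the quantities formed with $\la\ldots\ra_\omega$ by an
argument $\omega$, we have shown
\begin{equation}
\kappa_{kk}(\omega)\leq C_S\big(m_k(\omega)\big),\qquad
\kappa_{kl}(\omega)\leq m_k(\omega)m_l(\omega),
\label{fixed}
\end{equation}
where the bound for $k\neq l$ is (\ref{long}) at time zero.

One more consequence will be needed. We have just seen that
$\la S_k^-S_k^+\ra_\omega$ is at least the free value $2M_k(\omega)/(e^x-1)$.
By (\ref{f}) it is at most $2M_k(\omega)n_b$. Thus $x\geq\beta b$ and
$S-M_k(\omega)\leq n_b$. Averaging this and (\ref{f}) over $\omega$ gives
\begin{equation}
S-M_k\leq n_b,\qquad \sum_l\la S_l^-S_k^+\ra\leq2Sn_b .
\label{occ}
\end{equation}

\subsubsection*{2.5 The average over the pins}

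To average (\ref{fixed}) we have to bound the fluctuations of $m_k(\omega)$.
Adding a pair $e$, with the points $p',p''$, multiplies the weight of $\omega$
by $r(e|\omega)=\lambda_e\la u_{p'}u_{p''}\ra_\omega$. One has the identity
\[
\la u_p;u_{p'}u_{p''}\ra_\omega
=\la u_{p''}\ra_{\omega+p'}\la u_p;u_{p'}\ra_\omega
+\la u_{p'}\ra_\omega\la u_p;u_{p''}\ra_{\omega+p'} .
\]
A pin only removes non-negative terms from a trace, so that
$\la u_{p'}\ra_\omega G_{\omega+p'}\leq G_\omega$. By (\ref{long}) the modulus
of the left-hand side is therefore at most $G_\omega(p,p')+G_\omega(p,p'')$.
Let $\|\ldots\|$ denote the modulus, summed over the spins of $e$ and
integrated over its time. With (\ref{Gsum}) and
$\sum_{a'}\lambda_{aa'}\leq2\Delta$ we find
\begin{equation}
\|r(\cdot|\omega+p)-r(\cdot|\omega)\|
\leq\frac\Delta b\,\frac{\mu_p(\omega)}{\la u_p\ra_\omega}\leq\frac\Delta b .
\label{infl}
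\end{equation}
An additional pair thus changes $r$ by at most $2\Delta/b<1$.

Now fix $p=(a,0)$ with $a\in k$. The average of a function $F(\omega)$ in the
presence of this extra pin is
\[
\E'F=\E[\la u_p\ra_\omega F]/\bar u,\qquad
\bar u=\E\la u_p\ra_\omega=(1+m_k)/2 .
\]
By detailed balance, $\E$ is the stationary state of a process in which each
pair disappears at unit rate and new pairs appear at the rate $r(e|\omega)$.
For $\E'$ the latter rate is $r(e|\omega'+p)$.

We run the two processes $\omega$ and $\omega'$ together. Common pairs
disappear simultaneously. A new pair is added to both sets at the smaller of
the two rates, and to the set with the larger rate alone at the difference of
the rates. The total creation rate is bounded, so the joint process returns to
the empty sets in a finite mean time. It has a stationary state with the
marginals $\E$ and $\E'$ and a finite mean number of pairs.

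Let $d$ be the stationary mean number of pairs which belong to only one of the
sets. They disappear at the mean rate $d$, and they appear at the mean of
$\|r(\cdot|\omega'+p)-r(\cdot|\omega)\|$. We first remove $p$ and then pass
from $\omega'$ to $\omega$ pair by pair. Equation (\ref{infl}) gives
\[
d\leq\frac\Delta b\,\frac{m_k}{\bar u}+\frac{2\Delta}b\,d,
\qquad\mbox{i.e.}\qquad d\leq\frac{\eta\,m_k}{\bar u}.
\]
If $F$ changes by at most $\Lambda$ when one pair is added, then
$|\E'F-\E F|\leq\Lambda d$. The covariance with respect to $\E$ thus obeys
\[
|\Cov(m_k,F)|=2\bar u\,|\E'F-\E F|\leq2\eta\,m_k\Lambda .
\]
For $F=m_l(\omega)\in[\theta,1]$ we can take $\Lambda=1-\theta$. For
$F=\sum_l\pm M_l(\omega)$ with arbitrary signs, (\ref{long}) and (\ref{Gsum})
show that one pin changes $F$ by at most $1/(4\theta)$, so that
$\Lambda=1/(2\theta)$. Therefore
\begin{equation}
|\Cov(m_k,m_l)|\leq2\eta(1-\theta),\qquad
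\sum_l|\Cov(M_k,M_l)|\leq\eta M_k/\theta .
\label{cov}
\end{equation}

We average (\ref{fixed}), expand $C_S$ around $m_k$, and use (\ref{curv}) and
(\ref{cov}). The result is
\begin{equation}
\kappa_{kk}\leq C_S(m_k)+\epsilon,\qquad
\kappa_{kl}\leq m_km_l+2\eta(1-\theta).
\label{upper}
\end{equation}
These bounds hold for every lattice, every temperature and all $J_{kl}\geq0$.

Lower bounds follow from the identity
\[
\sum_l\la S_k^xS_l^x\ra-T\frac{\partial M_k}{\partial B}
=M_k^2-S(S-\tfrac12)\kappa_{kk}+S^2\sum_{l\neq k}(m_km_l-\kappa_{kl}).
\]
By (\ref{Gsum}) the sum on the left is at most $M_k/(2\theta)$. By
(\ref{fixed}) we have $S^2(m_km_l-\kappa_{kl})\geq-\Cov(M_k,M_l)$, so that the
negative terms of the last sum are controlled by (\ref{cov}). With
$(y)_+=\max(y,0)$ we obtain
\begin{equation}
S(S-\tfrac12)\big[C_S(m_k)+\epsilon-\kappa_{kk}\big]
+S^2\sum_{l\neq k}(m_km_l-\kappa_{kl})_+\leq X_k ,
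\label{sumrule}
\end{equation}
\begin{equation}
X_k=\frac{(1+2\eta)M_k}{2\theta}-T\frac{\partial M_k}{\partial B}-M_k^2
+S(S-\tfrac12)\big[C_S(m_k)+\epsilon\big].
\label{X}
\end{equation}
All terms on the left of (\ref{sumrule}) are non-negative, and $X_k$ depends
only on $\Delta$ and on the easy axis magnetization curve. For $\Delta=0$ there
are no pins, and (\ref{f}) and (\ref{sumrule}) are equalities. The errors of
the Callen-Callen law and of the $m^2$ law then all have the same sign and add
up to $X_k$.

\subsection*{3. Results}

We now express the inequalities in terms of observables. The isotropic exchange
appears in none of the tests, so that it need not be known or fitted.

\subsubsection*{3.1 The monolayer for general spin}

Let all sites be equivalent, with the single-ion constant $K$ and the exchange
anisotropy $D$ on the bonds to $q$ neighbours. Then $\Delta=(2S-1)K+qSD$. The
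uniform one-magnon state has the excitation energy $B+\Delta$, so that $\Delta$
is measured as the value of $B_A$ at $T=0$. The observable which we compare for
the two models is
\begin{equation}
\kappa=\frac{m\,B_A}{\Delta}=\frac m\Delta\Big(\frac M{\chi_{xx}}-B\Big).
\label{kappa}
\end{equation}

Put $\tilde\kappa=\cK/(S\Delta)$. For the single-ion anisotropy ($D=0$) this is
$\kappa_{kk}$. For the exchange anisotropy ($K=0$) it is the mean of
$\kappa_{kl}$ over the neighbours. With $n=S-M$ one has
\begin{equation}
\la S_k^zS_l^z\ra\geq S^2-2Sn,\qquad
2\la S_k^xS_l^x\ra=\la S_k^-S_l^+\ra\leq\la S_k^-S_k^+\ra\leq2Sn .
\label{elem}
\end{equation}
Together with (\ref{kn}) this shows that $1-\tilde\kappa\leq3(1-m)$ in both
cases. Equation (\ref{twoside}) gives
$0\leq\tilde\kappa-\kappa\leq(\Delta/b)(1-\kappa^2)\leq(2\Delta/b)(1-\kappa)$,
and hence $\tilde\kappa-\kappa\leq2\eta(1-\tilde\kappa)$. Therefore
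\begin{equation}
\tilde\kappa-6\eta(1-m)\leq\kappa\leq\tilde\kappa .
\label{meas}
\end{equation}

We first treat the square lattice with periodic boundary conditions in the
limit of infinite size. Here $q=4$ and $\gamma_{\bf k}=2(\cos k_x+\cos k_y)$.
The Fourier transform $F_{\bf k}$ of $\la S_k^-S_l^+\ra$ is non-negative. As
these correlations are non-negative themselves, (\ref{occ}) gives
$F_{\bf k}\leq F_{\bf 0}\leq2Sn_b$. By (\ref{elem}) the Brillouin zone average
of $F_{\bf k}$ is at most $2Sn$. Since $1-\gamma_{\bf k}/4\geq{\bf k}^2/\pi^2$,
we have for $0\leq s\leq1$
\[
\gamma_{\bf k}/4\leq1-s+(s-{\bf k}^2/\pi^2)_+ ,
\]
and the last term has the zone average $\pi s^2/8$. For nearest neighbours it
follows that
\[
\la S_k^-S_l^+\ra\leq2Sn(1-s)+2Sn_b\,\pi s^2/8 .
\]
By (\ref{occ}) we may choose $s=n/n_b$. Using (\ref{elem}) and $1-\pi/8>3/5$ we
get
\[
\kappa_{kl}\geq1-3(1-m)+\tfrac35S\,(e^{\beta b}-1)(1-m)^2 .
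\]
We subtract (\ref{Cup}), and use (\ref{upper}) and (\ref{meas}). This leads to
the main result. {\em For the square lattice monolayer, at every temperature,
for every $J\geq0$ and every $B>3\Delta$,}
\begin{align}
\mbox{\em single-ion:}\quad&\kappa-C_S(m)\leq\epsilon ,
\label{mainK}\\
\mbox{\em exchange:}\quad&\kappa-C_S(m)\geq
\frac{3S}5\Big(e^{\beta b}-\frac{2S+9}{2S-1}\Big)(1-m)^2-6\eta(1-m).
\label{mainD}
\end{align}
If the right-hand side of (\ref{mainD}) exceeds $\epsilon$, the values of $m$
and $\chi_{xx}$ at a single point $(T,B)$, together with $\Delta$, are
compatible with at most one of the two models.

To see when this happens we need a lower bound on $1-m$. Jensen's inequality,
applied to the spectral representation, gives
\[
\la S_k^-S_k^+\ra\geq\la S_k^+S_k^-\ra\,
\exp\Big(-\beta\,\frac{\la S_k^+[\cH,S_k^-]\ra}{\la S_k^+S_k^-\ra}\Big).
\]
Here $\la S_k^+S_k^-\ra\geq2S\theta$. The numerator is $B\la S_k^+S_k^-\ra$
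plus a term bounded by a constant $w_0$, which depends only on $S$ and on an
upper bound for the couplings. With (\ref{elem}) we have in both models
\begin{equation}
1-m\geq\frac\theta S\,e^{-\beta w_0/(2S\theta)}\,e^{-\beta B}.
\label{mlow}
\end{equation}
This has two consequences.

(a) Fix $T$, $J$ and any field with
\begin{equation}
e^{B/T}>\frac{2S+9}{2S-1}.
\label{thr}
\end{equation}
For $\Delta\to0$ both $\eta$ and $\epsilon$ vanish, whereas the first term on
the right of (\ref{mainD}) stays above a positive constant. The test is
therefore conclusive for all sufficiently weak anisotropies. The threshold
(\ref{thr}) is $B/T\approx2.40$ for $S=1$, $1.79$ for $S=3/2$, and $0.98$ for
$S=7/2$.

(b) Fix $T$, $J$ and an anisotropy of any strength. For $B\to\infty$ we have
$\eta\to0$. By (\ref{mlow}) the right-hand side of (\ref{mainD}) is then at
least a positive constant times $e^{-\beta B}$, whereas
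$\epsilon\leq4c_S\eta\,e^{-\beta b}$. The test is therefore conclusive for all
sufficiently large fields.

The sum rule provides a second test, which applies to any lattice with
equivalent sites and does not require (\ref{thr}). The single-ion bound
(\ref{mainK}) is unchanged. For the exchange anisotropy (\ref{upper}),
(\ref{sumrule}) and (\ref{meas}) give
\begin{equation}
m^2-\frac X{qS^2}-6\eta(1-m)\leq\kappa\leq m^2+2\eta(1-\theta),
\label{second}
\end{equation}
where $X$ is (\ref{X}) with the measured $M$ and $\chi_{zz}$. The two models
exclude each other if
\begin{equation}
X/(qS^2)+\epsilon+6\eta(1-m)<m^2-C_S(m),
\label{cond}
\end{equation}
which can be checked on the data. The right-hand side is positive; for $S=1$ it
reaches $1/12$ at $m^2=7/12$. The left-hand side vanishes for free spins. Since
the high temperature expansion converges uniformly in the size of the lattice
\cite{Park82}, (\ref{cond}) holds at any fixed $B/T>0$ if $J/T$ and $\Delta/T$
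are small enough.

To first order in the anisotropy the bias field can be removed. One has
$\kappa/m^2=(S/\Delta)(\chi_{xx}^{-1}-B/M)$. On a finite lattice the bracket is
analytic near $B=\Delta=0$ and vanishes for $\Delta=0$, so that the limits
$\Delta\to0$ and $B\to0$ commute. The zero field quantity
\[
\rho(T)=\lim_{\Delta\to0}\frac S\Delta\big(\chi_{xx}^{-1}-\chi_{zz}^{-1}\big)
\]
therefore obeys, for every size of the lattice and every temperature,
\begin{equation}
\rho(T)\leq\rho_S\quad\mbox{(single-ion)},\qquad
1-Y/q\leq\rho(T)\leq1\quad\mbox{(exchange)}.
\label{zero}
\end{equation}
Here $Y$ is the limit of $X/M^2$. If $M=\chi B-\chi_3B^3+\ldots$ is the
isotherm at $\Delta=0$, then
\[
Y=\frac{2T\chi_3+\chi/(12T)}{\chi^2}-1+\rho_S\Big(1-\frac1{2S}\Big).
\]
The ranges (\ref{zero}) are disjoint if $Y<q(1-\rho_S)$.

For orientation only, one may insert the mean field isotherm for $S=1$. It
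gives $Y=y^2/2+1/(8y)-5/8$ with $y=T/(T-T_C^{\rm MFT})$, and for $q=4$ the
condition becomes $T\gtrsim2.3\,T_C^{\rm MFT}$. This number is an estimate and
is not part of the exact results.

\subsubsection*{3.2 Multilayers with layer-dependent couplings}

In a symmetric simple cubic bilayer with a common $D$ all sites are equivalent,
and (\ref{mainK}) and (\ref{second})--(\ref{zero}) hold with $q=5$. For an
arbitrary film we denote the lattice average by a bar. Equations
(\ref{twoside}), (\ref{upper}) and (\ref{sumrule}) give at every temperature
\begin{align}
\mbox{single-ion:}\quad&mB_A\leq\overline{\Delta_k\,[C_S(m_k)+\epsilon]},\\
\mbox{exchange:}\quad&mB_A\geq S\,\overline{\textstyle\sum_lD_{kl}m_km_l}
-\frac{D_{\max}}S\,\overline{X_k}-\frac{\Delta^2}b ,
\end{align}
where $D_{\max}$ is the largest $D_{kl}$. These bounds involve the individual
layers.

A test which needs only the response of the whole film is obtained from two
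limits. Let
\[
\Delta_K=(2S-1)\overline{K_k},\qquad
\Delta_D=S\,\overline{\textstyle\sum_lD_{kl}}
\]
be the mean strengths of the two anisotropies, which may now both be present.
For $B\to\infty$ at any fixed temperature we have $m_k\geq\theta\to1$, so that
all $\kappa_{kk}$ and $\kappa_{kl}$ tend to one. Moreover $\chi_{xx}\to0$.
Equation (\ref{twoside}) then yields
\begin{equation}
B_A^\infty=\lim_{B\to\infty}B_A=\Delta_K+\Delta_D .
\label{lim1}
\end{equation}

At $B=0$ we use the first two terms of the high temperature series, which
contain the familiar anisotropic Weiss temperatures, see e.g. Ref.
\cite{Joh17}. They are
$\cN\chi_{\alpha\alpha}=\beta\la(\cS^\alpha)^2\ra_0
-\beta^2\la(\cS^\alpha)^2;\cH\ra_0$, with the averages taken at $\beta=0$. With
$g=S(S+1)/3$ and $\bar J=\overline{\sum_lJ_{kl}}$ this gives
\begin{align*}
\chi_{xx}&=\beta g+\beta^2\big(g^2\bar J-\tfrac12v\overline{K_k}\big)
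+O(\beta^3),\\
\chi_{zz}&=\beta g+\beta^2\big(g^2\bar J+g^2\Delta_D/S+v\overline{K_k}\big)
+O(\beta^3).
\end{align*}
For bounded couplings of finite range the remainders are uniform in $\cN$
\cite{Park82}. The isotropic exchange cancels in
\begin{equation}
\delta=\lim_{T\to\infty}S\big(\chi_{xx}^{-1}-\chi_{zz}^{-1}\big)
=\rho_S\Delta_K+\Delta_D .
\label{lim2}
\end{equation}
Solving (\ref{lim1}) and (\ref{lim2}) we obtain
\begin{equation}
\Delta_K=\frac{10(S+1)}{4S+1}\,(B_A^\infty-\delta),\qquad
\Delta_D=B_A^\infty-\Delta_K .
\label{invert}
\end{equation}
In particular, $\delta/B_A^\infty$ equals $1$ for the exchange anisotropy. For
the single-ion anisotropy it equals $\rho_S$, which decreases from $3/4$ at
$S=1$ to $3/5$ for large $S$. These values are exact for every thickness, every
lattice and every strength of the anisotropy.

\subsection*{4. Summary and conclusions}

We have compared single-ion and exchange anisotropies in ferromagnetic
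Heisenberg films without decoupling the equations of motion. The Callen-Callen
curve and the $m^2$ law are upper bounds for quantum spins at all temperatures,
with the explicit corrections given in (\ref{upper}). The deviations from them
are limited by the easy axis magnetization curve through (\ref{sumrule}).

For the square lattice monolayer the bounds (\ref{mainK}) and (\ref{mainD})
separate the two models at every temperature, provided that the field is large
enough. For other lattices we have given the condition (\ref{cond}). For
multilayers (\ref{invert}) determines both mean strengths, also when they occur
together. These results are compatible with the similarity of the curves in
Ref. \cite{FK03}. The information lies in the differences $M/\chi_{xx}-B$ and
$\chi_{xx}^{-1}-\chi_{zz}^{-1}$. In the regimes used here these are of the
order of the anisotropy, and they have to be compared with $\Delta$ and not
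with the exchange.

Some limitations should be stated. The inequalities at finite anisotropy
require $B>3\Delta$, and they say nothing about the ordered phase in zero
field. The zero field bounds (\ref{zero}) are of first order in the anisotropy.
The margin in (\ref{mainD}) becomes small close to saturation, so that in
practice (\ref{second}), (\ref{zero}) and (\ref{invert}) should be the easier
tests for films with a low Curie temperature. Finally, dipolar fields, an
anisotropic $g$-factor, and a temperature dependence of the couplings lie
outside the model (\ref{H}), and would have to be corrected for in an
experiment.

Within the model the question of Ref. \cite{FK03} has a positive answer: the
static easy and hard axes responses decide which kind of anisotropy is present.

\end{document}
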